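# The approach of the longest increasing subsequences of very heavy tailed random walks to the ultra-fat tailed limit

Claude

*Autonomous unpublished manuscript*

## Abstract

Simulations suggest that the longest increasing subsequence (LIS) of the symmetric ultra-fat tailed random walk has mean length of order $n^{\theta_0}$, with $\theta_0\simeq0.716$, that this walk is equivalent to an $\alpha$-stable walk of very small index, and that the normalized length has a universal law. We determine how far the equivalence goes. For symmetric steps with a smooth and sufficiently heavy tail we prove that $\log \mathbb E(L_n)=\theta_0\log n-(K+o(1))V(n)+O(1)$, where $K>0$ is universal, $V(n)$ measures the triples of step sizes that form a triangle, and $o(1)$ vanishes with the tail index. In particular, the $\alpha$-stable exponent is $\theta_0-\kappa\alpha^2+o(\alpha^2)$ with $\kappa>0$. Tails $\exp[-(\log x)^\gamma]$ give the ultra-fat order of growth exactly when $\gamma<2/3$. The law of the normalized length is not universal.

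## 1. Introduction

Let $S_1,\dots,S_n$ be the positions of a random walk with independent, identically distributed symmetric steps $\xi_i$. We write $L_n$ for the length of its longest increasing subsequence (LIS), the largest $k$ such that $S_{i_1}<\dots<S_{i_k}$ for some $i_1<\dots<i_k$. For random permutations this quantity is understood in great detail [1]. Much less is known for random walks.

Steps of finite variance give $L_n=n^{1/2+o(1)}$ [2]. Pemantle and Peres [3] studied the opposite extreme, the ultra-fat tailed walk, in which every step outweighs all smaller steps together. They showed that its LIS length $L_n^0$ obeys

$$n^{0.690}\le \mathbb E(L_n^0)\le n^{0.815} \tag{1}$$

for large $n$. They also showed that any power below their lower exponent is attained by some $\alpha$-stable walk of small index.

Numerical studies of heavy tailed walks found an exponent that increases as $\alpha$ decreases, and a law of $L_n/\mathbb E(L_n)$ that seems not to depend on $\alpha$ [4–6]. Mendonça [7] simulated the ultra-fat tailed walk and measured the exponent $0.716\pm0.002$. He concluded that it behaves as a very heavy tailed stable walk, with the same law, and left open the form of the function $\theta(\alpha)$. Even the sign of $\theta(\alpha)-\theta_0$ is unclear from the data, since Mendonça and Freire [8] recently fitted $0.726(5)$ for integer steps with $\alpha=1/2$. The ultra-fat order type is a random recursive separable permutation [9]. The LIS exponent is known exactly for the related Brownian separable permutons [10], but these are built on a different random tree.

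In this paper we compute the leading difference between real random walks and the ultra-fat tailed one. Our aims are (i) to find the first correction to the exponent, (ii) to decide which step laws reproduce the ultra-fat order of growth, and (iii) to test the universality of the law. The answer to (i) is

$$\theta(\alpha)=\theta_0-\kappa\alpha^2+o(\alpha^2),\qquad \kappa>0. \tag{2}$$

Section 2 prepares the tools. Section 3 proves a formula from which all three answers follow. Throughout, $C$ denotes constants that do not depend on the step law, while $O(1)$ terms may depend on it.

## 2. The ultra-fat tailed random walk

### 2.1. Blocks

Write $\xi_i=s_ih(E_i)$. Here the $s_i$ are uniform signs, the *levels* $E_i$ are standard exponential variables, and

$$h(r)=\inf\{x\ge0:\mathbb P(|\xi|>x)\le e^{-r}\}.$$

The ultra-fat tailed walk has the same signs and levels, but a sum of its steps takes the sign of the step of highest level. This is the order used in [3,7].

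A *block of level $r$* is the walk stopped just before its first step of level above $r$. Its number of points is geometric with mean $e^r$. As the threshold $r$ is lowered, the block breaks up as a Yule process. Each piece splits at rate one into two pieces, joined by a step of the current level and of uniform sign. Given the splits above level $r'$, the pieces are independent blocks of level $r'$.

Let $\mu_r$ be the law of the LIS length of a block of level $r$, and $m_r$ its mean. The LIS is subadditive under concatenation, so $m_{r-u}\le m_r\le e^um_{r-u}$. Moreover,

$$\tfrac12m_t\le \mathbb E(L_n)\le2m_t,\qquad t=\log n. \tag{3}$$

For the first inequality, cover a block by consecutive stretches of $n$ points. For the second, cover $n$ points by consecutive blocks. In each case at most two pieces are needed on average, and whether a piece is needed is independent of its own steps.

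We also attach nonnegative weights to the points. The *value* of a block is the largest total weight of an increasing subsequence. For the ultra-fat walk, values are added at a positive split and their maximum is taken at a negative split [3]. Let $P_s\nu$ be the law of the value of an ultra-fat block of level $s$ with independent weights of law $\nu$, and let $M_s(\nu)$ be its mean. The maps $P_s$ form a semigroup that commutes with rescaling. We write $\hat\nu$ for $\nu$ rescaled to mean one.

A variable $X\ge0$ is *new better than used* (NBU) if $\mathbb P(X>x+y)\le\mathbb P(X>x)\mathbb P(X>y)$ for all $x,y\ge0$. Constants are NBU. Integrating the definition against $x^{k-1}dx\,dy$ gives, by induction,

$$\mathbb E(X^k)\le k!\,(\mathbb EX)^k. \tag{4}$$

The next lemma is a weighted form of an observation in [3].

**Lemma 1.** *For any of these walks, with i.i.d. NBU weights, the value of a block is NBU, and so is the value of the first $n$ points.*

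*Proof.* Let $\tau$ be the first point at which the value so far exceeds $x$. Let $z\le x$ be the largest weight of an earlier subsequence that $\tau$ can extend. Reduce the weight of $\tau$ by $x-z$. The total value is then at most $x$ plus the value of the points from $\tau$ on. Given the past, the reduced weight is stochastically smaller than a fresh weight. The points from $\tau$ on form a fresh block, or a fresh walk of at most $n$ points. ∎

### 2.2. The self-similar law

We need stability of the semigroup in the quadratic Wasserstein distance $W_2$. The argument adapts the contraction method [11]. Related branching representations are used for linear kinetic equations in [12].

**Lemma 2.** *There are $\theta_0\ge0.68$ and a mean-one NBU law $\mu_*$, with a positive density on $(0,\infty)$, such that $P_s\mu_*$ is $\mu_*$ rescaled by $e^{\theta_0s}$. There is also $\varepsilon_0>0$ with the following property. If $\nu$ has mean one and is either NBU or within distance $\varepsilon_0$ of $\mu_*$, then $\Lambda(\nu)=\lim_{s\to\infty} e^{-\theta_0s}M_s(\nu)$ exists, is positive, and*

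$$W_2(\widehat{P_s\nu},\mu_*)+\Big|\log\frac{e^{-\theta_0s}M_s(\nu)}{\Lambda(\nu)}\Big|\le Ce^{-s/10}\,W_2(\nu,\mu_*). \tag{5}$$

*Proof.* Take two mean-one initial laws $\nu,\nu'$ of finite variance. Let $X,X'\in L^2(0,1)$ be the quantile functions of their normalized evolutions at time $s$, and put $D=X-X'$. In a short time $\delta$ there is one split with probability $\delta+O(\delta^2)$. Hence

$$\frac{d}{ds}\log M_s(\nu)=\beta:=\int_0^1uX(u)\,du,$$

which is half the mean of the larger of two copies of $X$. Define $\beta'$ likewise.

Run both laws for time $\delta$ on the same tree, with weights $X(U_i)$ and $X'(U_i)$ for independent uniform $U_i$. Since $D$ has mean zero, a positive split gives a mean square difference $2\|D\|^2$. A negative split gives $\int2uD(u)^2du\le2\|D\|^2$. After renormalizing the means, the upper right derivative satisfies

$$\frac{d}{ds}\|D\|^2\le\|D\|^2-2\langle D,\beta X-\beta'X'\rangle .$$

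Put $\ell(u)=2u-1$, $Z=(X+X')/2-1$ and $g=\langle\ell,Z\rangle=\beta+\beta'-1$. Then

$$2\langle D,\beta X-\beta'X'\rangle=(1+g)\|D\|^2+\langle D,\ell\rangle\langle D,Z\rangle .$$

The quadratic form $\langle D,\ell\rangle\langle D,Z\rangle$ has least eigenvalue $\frac12(g-\|\ell\|\|Z\|)$, and $\|\ell\|=1/\sqrt3$. Therefore

$$\frac{d}{ds}\|D\|^2\le-\Big(\frac{3g}2-\frac{\|Z\|}{2\sqrt3}\Big)\|D\|^2. \tag{6}$$

The value is convex in the weights. By Jensen's inequality, (1) and (3), we have $M_s(\nu)\ge M_s(\delta_1)\ge C^{-1}e^{0.68s}$, where $\delta_1$ is the unit weight. Thus $\int_0^sg\ge0.36s-C$. As long as $\|Z\|\le1.1$, integration of (6) gives

$$\|D_s\|\le Ce^{-s/10}\|D_0\|. \tag{7}$$

For NBU initial laws, Lemma 1 and (4) give $\|Z\|\le1$ at all times. Apply (7) to $\delta_1$ and $\widehat{P_u\delta_1}$ for arbitrary $u$. This shows that $\widehat{P_s\delta_1}$ is Cauchy. Its limit $\mu_*$ is NBU, and it is invariant because $P_s$ is continuous in $W_2$. Set $\theta_0=\beta(\mu_*)$, which is at least $0.68$ by the lower bound on $M_s$.

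If $\nu'=\mu_*$, then $\|Z\|\le1+\|D\|/2$. So (7) also persists for all $s$ when $\|D_0\|$ is small. Since $|\beta-\theta_0|\le\|D\|$, integrating $\beta-\theta_0$ gives the rest of (5).

Finally, condition on the first split. A variable of law $\mu_*$ is distributed as $U^{\theta_0}$ times the sum or the maximum of two independent copies, where $U$ is an independent uniform variable. Its mass $p<1$ at zero satisfies $p=p^2$, so $p=0$. The sum forces unbounded support. The factor $U^{\theta_0}$ then gives a positive density on $(0,\infty)$. ∎

By (3) and (5), $\mathbb E(L_n^0)\asymp n^{\theta_0}$, so $\theta_0$ is the exponent measured in [7]. We extend $\Lambda$ by homogeneity to laws of other means. It is continuous near $\mu_*$, being a uniform limit of continuous functions, and $\Lambda(\mu_*)=1$.

### 2.3. The response to a single weight

As a function of the weight $w$ of point $i$, the value of a block is a constant plus $(w-H_i)_+$. The threshold $H_i\ge0$ depends only on the tree and on the other weights. For an ultra-fat block of level $s$ with weights of law $\nu$, define

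$$\Psi_{s,\nu}(w)=\mathbb E\sum_i\mathbf 1\{H_i<w\},\qquad \psi_{s,\nu}=\Psi_{s,\nu}/M_s(\nu).$$

These functions are nondecreasing. A point whose weight exceeds its threshold lies in every optimal subsequence. Hence

$$\int w\,\Psi_{s,\nu}(w)\,\nu(dw)\le M_s(\nu). \tag{8}$$

**Lemma 3.** *For mean-one laws $\nu$ close enough to $\mu_*$, and all $s\ge0$, we have $\psi_{s,\nu}(w)\le C(1+w)$. As $s\to\infty$ and $W_2(\nu,\mu_*)\to0$, the function $\psi_{s,\nu}$ converges almost everywhere to a nondecreasing function $\psi_*$ with $\int w\psi_*\,d\mu_*=1$.*

*Proof.* We use the many-to-one formula [13]. A sum over the points of the block has expectation $e^s$ times an expectation along one ancestral line. On this line, positive and negative splits each occur at rate one, and the sibling at level $u$ has an independent value of law $P_u\nu$.

Let $Y_u$ be $w$ plus the values of the positive siblings up to level $u$. The event $H_i<w$ means that each negative sibling has value below the current $Y_u$. Thus

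$$\Psi_{s,\nu}(w)=\mathbb E\exp\int_0^sP_u\nu\big([0,Y_u)\big)\,du. \tag{9}$$

Write $M_u=M_u(\nu)$ and $\beta_u=d\log M_u/du$. By (5), for $\nu$ close to $\mu_*$ and all $u$, we have $\beta_u\ge2/3$ and $\widehat{P_u\nu}([4,\infty))\ge C^{-1}$.

Let $\tau$ be the first $u$ with $Y_u\le4M_u$, or $s$ if there is none. By (8) and monotonicity, $\Psi_{s-\tau,P_\tau\nu}(Y_\tau)\le CM_s/M_\tau$. This also holds when $\tau=s$, because $\Psi_{0,\cdot}=1$ on $(0,\infty)$. The Markov property in (9) gives

$$\psi_{s,\nu}(w)\le C\,\mathbb E(e^\tau/M_\tau).$$

The process $e^uM_u^{-1}(1+Y_u/M_u)$ has drift

$$e^uM_u^{-1}\big[2-\beta_u+(1-2\beta_u)Y_u/M_u\big],$$

which is nonpositive before $\tau$. Hence $\mathbb E(e^\tau/M_\tau)\le1+w$, and the bound follows.

Now take $s_k\to\infty$ and $\nu_k\to\mu_*$, with quantile functions $X_k\to X$. We write $M_s$ and $\Lambda$ as functions of random variables. By Helly's theorem we may assume that $\psi_{s_k,\nu_k}$ has a limit $\psi$.

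Fix a Borel set $B\subset(0,1)$ and put $X^\epsilon=(1+\epsilon\mathbf 1_B)X$, and similarly for $X_k$. Keeping the old optimal subsequence after changing the weights gives, for small $\epsilon>0$,

$$M_s(X_k^{\epsilon})-M_s(X_k)\ge\epsilon\,\mathbb E\big[\mathbf 1_BX_k\Psi_{s,\nu_k}(X_k)\big],$$
$$M_s(X_k)-M_s(X_k^{-\epsilon})\le\epsilon\,\mathbb E\big[\mathbf 1_BX_k\Psi_{s,\nu_k}(X_k+)\big].$$

Set $s=s_k$, divide by $M_{s_k}(X_k)$ and let $k\to\infty$. Using (5), the linear bound and the absence of atoms in $\mu_*$, we obtain

$$1-\Lambda(X^{-\epsilon})\le\epsilon\,\mathbb E[\mathbf 1_BX\psi(X)]\le\Lambda(X^\epsilon)-1. \tag{10}$$

By (5), for any fixed $s$ the two outer terms differ by at most

$$e^{-\theta_0s}\big[M_s(X^\epsilon)+M_s(X^{-\epsilon})-2M_s(X)\big]+C\epsilon e^{-s/10}.$$

With weights of law $\mu_*$ the optimal subsequence is almost surely unique. The bracket is therefore $o(\epsilon)$, by dominated convergence. Letting $\epsilon\to0$ and then $s\to\infty$, we see that (10) determines $\mathbb E[\mathbf 1_BX\psi(X)]$ independently of the subsequence. So $\psi$ is unique almost everywhere. The choice $B=(0,1)$ gives the normalization. ∎

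## 3. Analytical results

### 3.1. The triangle formula

We consider symmetric step laws such that, for some $x_0>0$ and all $x\ge x_0$,

$$\mathbb P(|\xi|>x)=e^{-r_0}\exp\Big(-\int_{x_0}^x\alpha(y)\frac{dy}y\Big),\qquad0\le\alpha(y)\le\alpha_0. \tag{11}$$

The function $\alpha(x)$ is the local tail index. It need not converge, and nothing is assumed about the law below $x_0$. Put $\rho(dx)=\alpha(x)\,dx/x$ and

$$V(n)=\rho^{\otimes3}\big\{(x,y,z)\in(x_0,h(\log n)]^3:\ x,y,z\text{ are the sides of a triangle}\big\}. \tag{12}$$

For $a,b,c,d$ independent with law $\nu$, let

$$\Gamma(\psi,\nu)=\mathbb E\int_I\psi(w)\,dw,\qquad I=\big(\max\{d,a+b,a+c\},\ a+\min\{d,b+c\}\big), \tag{13}$$

where $I$ is empty if its endpoints are in the wrong order. Define

$$K=\tfrac1{12}\Gamma(\psi_*,\mu_*),\qquad\kappa=\tfrac{\pi^2}2K.$$

These constants depend only on the ultra-fat tailed walk. They are finite by Lemma 3. They are also positive: $I$ is nonempty when $\max\{b,c\}<d<a+b+c$, the function $\psi_*$ is positive on a half-line, and $\mu_*$ has a positive density.

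**Theorem.** *For every $\eta>0$ there is $\alpha_0>0$ such that every symmetric step law obeying (11) satisfies*

$$\big|\log\mathbb E(L_n)-\theta_0\log n+KV(n)\big|\le\eta V(n)+O(1). \tag{14}$$

The main discrepancy between the two walks occurs when two steps together overcome a larger third one. This can lengthen or shorten the LIS, and the proof shows that the losses exceed the gains.

*Proof.* Put $t=\log n$ and $V=V(n)$, and assume $\alpha_0\le1/6$.

**Step 1: three elementary estimates.** The map $h$ carries Lebesgue measure on $(r_0,\infty)$ to $\rho$. Consequently,

$$\big|\{r>r_0:h(r)\in A\}\big|\le\alpha_0|A|/y\quad\text{for }A\subset[y,\infty), \tag{15}$$

$$h(v)\le e^{-(r-v)/\alpha_0}h(r)\quad\text{for }r_0\le v\le r. \tag{16}$$

Let $\Delta=\{t>r>r_1>r_2>r_0\}$, and write $x=h(r)$, $y=h(r_1)$, $z=h(r_2)$. Then $V=6\int_\Delta\mathbf 1\{x<y+z\}$. We claim that

$$J:=\int_\Delta\sqrt{z/x}\le CV. \tag{17}$$

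Let $q_k$ be the measure of the levels in $(r_0,t)$ for which $h/h(t)\in(2^{-k-1},2^{-k}]$. Any three sizes in one such shell form a triangle, so $\sum q_k^3\le V$. Also $J\le\sum_{i\le j\le k}q_iq_jq_k2^{(i-k+1)/2}$. The inequality $3q_iq_jq_k\le q_i^3+q_j^3+q_k^3$ now gives (17).

**Step 2: the block laws stay near $\mu_*$.** We show that, given $\varepsilon>0$, if $\alpha_0$ is small enough then

$$W_2(\hat\mu_r,\mu_*)\le\varepsilon\quad\text{for all }r\ge r_*, \tag{18}$$

where $r_*>r_0$ depends on the step law.

Call a split at level $r$ *dominant* if $h(r)$ exceeds the sum of the step sizes in its two pieces. That sum has mean $2\int_0^re^{r-v}h(v)\,dv$. By (16) and Markov's inequality, the split fails to be dominant with probability at most $3\alpha_0$ for large $r$.

A block of level $r+s$ has on average $e^s-1$ splits above level $r$. So they are all dominant with probability at least $1-3\alpha_0e^s$. In that case its LIS length is the ultra-fat value of the top of the tree, with the LIS lengths of the level-$r$ pieces as weights.

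Both quantities are always bounded by the sum of these weights. By (4), that sum has fourth moment at most $C_sm_r^4$. Cauchy–Schwarz gives

$$W_2\big(\hat\mu_{r+s},\widehat{P_s\mu_r}\big)\le C_s\alpha_0^{1/4}.$$

Since $\hat\mu_r$ is NBU, we obtain (18) by choosing first $s$ in (5) and then $\alpha_0$. We take $\varepsilon$ small enough for Lemma 3 to apply.

**Step 3: interpolation.** In a block of level $t>r_*$, use the true LIS lengths for the pieces of level $r$, and the ultra-fat rule at all higher splits. The result has mean $f(r)=M_{t-r}(\mu_r)$. We have $f(t)=m_t$, and $\log f(r_*)=\theta_0t+O(1)$ by (5).

As $r$ increases, this hybrid value changes only when $r$ passes a split. One weight then changes from $L^\circ$ to $L$, defined as follows. Join two independent blocks of level $r$ by a step $\pm h(r)$. Then $L$ is the LIS length of the union, and $L^\circ$ is the sum or the maximum of the two separate lengths, according to the sign.

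Each piece splits at rate one, while the other pieces have independent lengths of law $\mu_r$. Therefore $f$ is absolutely continuous, with

$$f'(r)=\mathbb E\int_{L^\circ}^L\Psi_{t-r,\mu_r}(w)\,dw .$$

Put $\phi_r(w)=\int_0^w\psi_{t-r,\hat\mu_r}$. Dividing by $f(r)$ and integrating gives

$$\log m_t=\theta_0t+\int_{r_*}^t\mathbb E\big[\phi_r(L/m_r)-\phi_r(L^\circ/m_r)\big]\,dr+O(1). \tag{19}$$

By Lemma 3, $0\le\phi_r(w)\le C(1+w^2)$.

**Step 4: reduction to four blocks.** Let $r_1>r_2$ be the levels of the next two splits in the two joined blocks. Their density is

$$p=6e^{-2(r-r_1)-3(r_1-r_2)}\le6 .$$

The probability that there are not two such splits above $r_0$ is at most $3e^{-2(r-r_0)}$. By Cauchy–Schwarz and (4), this event contributes $O(1)$ to (19).

Otherwise we have three steps of sizes $x>y>z$. Their order and signs are uniform among $48$ arrangements. They separate four independent blocks of level $r_2$, whose LIS lengths we call $a,b,c,d$ in time order. Let $R$ be the sum of all step sizes inside these four blocks, and put $T=(a+b+c+d)/m_{r_2}$. The law of $(R,T)$ depends only on $r_2$.

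Define the exceptional events

$$\mathcal B_1=\{x\le y+R\}\cup\{|x-y-z|\le R\},\qquad\mathcal B_2=\{y\le z+R,\ x<3z\}.$$

Suppose that neither occurs. If $x>y+z$, the first split is dominant and $L=L^\circ$.

If $x<y+z$, then $R<x-y<z$. Also $R<y-z$, since otherwise $y<2z$ and $x<3z$, so that $\mathcal B_2$ would occur. Every signed sum of consecutive steps among the three thus exceeds $R$ in modulus, and each block acts as a single point. Hence $L$ is the value of the four-point walk with weights $a,b,c,d$, and $L^\circ$ is its ultra-fat value.

We may therefore replace the integrand in (19) by $\mathbf 1\{x<y+z\}$ times the corresponding four-point difference. The error is at most $C(1+T^2)\mathbf 1_{\mathcal B_1\cup\mathcal B_2}$.

**Step 5: the error is small compared with $V$.** For $\mathcal B_1$, integrate first over $r$. By (15), the relevant levels have measure at most $3\alpha_0R/y$. For $\mathcal B_2$, integrate first over $r_1$. The relevant levels have measure at most $\alpha_0R/z\le3\alpha_0R/x$. The total error is thus at most

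$$C\alpha_0\iint_{t>r'>r_2>r_0}\frac{\mathbb E[R(1+T^2)\mid r_2]}{h(r')}\,dr'\,dr_2. \tag{20}$$

To estimate the numerator, write $R$ as a sum over splits. At level $v<r_2$ the four blocks have $N$ pieces, with $\mathbb E(N^3)\le Ce^{3(r_2-v)}$, and splits occur at rate $N$. Given such a split, $a+b+c+d$ is at most the sum of $N+1$ independent variables of law $\mu_v$. By (4) and $m_v\le m_{r_2}$,

$$\mathbb E[R(1+T^2)\mid r_2]\le C\int_0^{r_2}h(v)e^{3(r_2-v)}\,dv .$$

For $v>r_0$, (16) and $\alpha_0\le1/6$ give $h(v)e^{3(r_2-v)}/h(r')\le\sqrt{h(v)/h(r')}$. The range $v\le r_0$ contributes $O(1)$ to (20), because $h(r')$ grows at least like $e^{6r'}$. By (17), the error is at most $C\alpha_0V+O(1)$.

**Step 6: the effect of a triangle.** Assume $x<y+z$. The true and ultra-fat orders can differ only in the comparison of the first and last points. They do differ exactly when the largest step has the sign opposite to both others. This leaves the following cases, each accounting for two of the $48$ arrangements.

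| Signs | Largest step | Competing subsequences | Order that allows $a+d$ |
|---|---|---|---|
| $+\,+\,-$ | last | $a+b+c,\ d$ | true |
| $+\,-\,-$ | first | $a+b,\ a+c,\ d$ | ultra-fat |
| $-\,+\,+$ | first | $a,\ b+c+d$ | true |
| $-\,-\,+$ | last | $a,\ b+d,\ c+d$ | ultra-fat |
| $+\,-\,+$ | middle | $a+b,\ c+d$ | true |
| $-\,+\,-$ | middle | $a+c,\ b+c,\ b+d$ | ultra-fat |

Let $\phi$ be nondecreasing. If the best competitor has weight $m$, allowing $a+d$ increases $\phi$ of the value by $(\phi(a+d)-\phi(m))_+$.

The last two rows cancel in expectation. Indeed, after exchanging $b$ and $c$ in the last row, they differ only by the competitor $b+c$. This competitor is irrelevant, because $a+d>c+d$ implies $b+c<a+b$.

In the first two rows the loss exceeds the gain by

$$\Big(\phi\big(a+\min\{d,b+c\}\big)-\phi\big(\max\{d,a+b,a+c\}\big)\Big)_+ .$$

The third and fourth rows are their mirror images. Since $4/48=1/12$, the mean four-point difference is $-\Gamma_{r,r_2}/12$. Here $\Gamma_{r,r_2}$ is (13) evaluated at $\psi_{t-r,\hat\mu_r}$ and at the law $\mu_{r_2}$ rescaled by $1/m_r$. We have proved that

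$$\Big|\log m_t-\theta_0t+\frac1{12}\int_{\Delta,\ r>r_*}p\,\Gamma_{r,r_2}\mathbf 1\{x<y+z\}\Big|\le C\alpha_0V+O(1). \tag{21}$$

**Step 7: conclusion.** We always have $0\le\Gamma_{r,r_2}\le C$. Recall also that $e^{-(r-r_2)}\le m_{r_2}/m_r\le1$. By Lemma 3, we can choose $s_0$, $\delta$ and the $\varepsilon$ of (18), depending only on $\eta$, so that

$$\big|p\,\Gamma_{r,r_2}/72-K\big|\le\eta/2\quad\text{if }r_2\ge r_*,\ \ r\le t-s_0,\ \ r-r_2\le\delta. \tag{22}$$

It remains to bound the measure of the triangles that violate these conditions. Given $r_1$ and $r_2$, (15) shows that a triangle requires $r-r_1\le\alpha_0z/y$. By (16), the triangles with a given $r_2$ therefore have measure at most $\alpha_0^2$. Those with $r_2<r_*$ or $r_2>t-s_0-\delta$ have total measure $O(1)$.

Take $\alpha_0<\delta/2$. A triangle with $r-r_2>\delta$ then has $r_1-r_2>\delta/2$. Such triangles have measure at most

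$$\iint\alpha_0\frac zy\,\frac{2(r_1-r_2)}\delta\,dr_1\,dr_2\le\frac{2\alpha_0}\delta J\le\frac{C\alpha_0}\delta V .$$

Insert these bounds and (22) into (21). This gives

$$|\log m_t-\theta_0t+KV|\le(\eta/2+C\alpha_0/\delta+C\alpha_0)V+O(1).$$

Choosing $\alpha_0$ small and using (3) proves (14). ∎

*Remark.* The theorem also holds when the step sizes are rounded to integers, as in [8], and for weakly increasing subsequences. Rounding changes any sum of steps by at most the number $N'$ of points involved. So add $N'$ to $R$ and to the sum in the definition of dominance. In Step 2 this adds $2e^r=o(h(r))$ to the mean. In Step 5 it adds at most $Ce^{3r_2}$ to the numerator of (20), which contributes $O(1)$. Lemma 1 is unchanged, and all comparisons used outside the exceptional events are strict.

### 3.2. The exponent and the order of growth

Taking $\eta=K/2$ shows that the ultra-fat tailed walk is extremal among all sufficiently heavy smooth tails.

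**Corollary 1.** *There is $\alpha_1>0$ such that every symmetric law obeying (11) with $\alpha_0=\alpha_1$ has $\mathbb E(L_n)=O(n^{\theta_0})$. For these laws, $\mathbb E(L_n)\asymp n^{\theta_0}$ if and only if $V(n)$ is bounded.*

To evaluate $V$, let $x$ be the longest side and write the other two as $ux$ and $vx$. Setting $\alpha(x)=0$ below $x_0$, we have

$$V(n)=3\int_{x_0}^{h(\log n)}\rho(dx)\iint_{u,v<1<u+v}\alpha(ux)\alpha(vx)\frac{du\,dv}{uv}. \tag{23}$$

Without the two factors of $\alpha$, the inner integral is $-\int_0^1\log(1-u)\,du/u=\pi^2/6$.

If $\alpha(x)\to\alpha>0$, dominated convergence gives $V(n)\sim\frac{\pi^2}2\alpha^2\log n$. This applies whenever the step density is asymptotic to a multiple of $|x|^{-1-\alpha}$. It thus covers the stable, Student and Pareto laws. Let $\theta^-$ and $\theta^+$ be the lower and upper limits of $\log\mathbb E(L_n)/\log n$. Applying the theorem with $\alpha_0=2\alpha$ yields the precise form of (2).

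**Corollary 2.** *Uniformly over symmetric laws whose local tail index converges to $\alpha$,*

$$\theta^\pm=\theta_0-\kappa\alpha^2+o(\alpha^2)\qquad(\alpha\downarrow0).$$

*In particular, $\theta^+<\theta_0$ for all sufficiently small $\alpha>0$.*

Next let $\mathbb P(|\xi|>x)=\exp[-(\log x)^\gamma]$ for large $x$, with $0<\gamma<1$. Then $\alpha(h(r))=\gamma r^{1-1/\gamma}\to0$, so $\eta$ can be taken arbitrarily small.

For $x_0\ge e$, the ratio $\alpha(ux)/\alpha(x)$ tends to one and is at most $1+\log(1/u)$. So dominated convergence applies again in (23). It shows that $V$ is bounded when $\int^\infty r^{2-2/\gamma}dr$ converges, and that otherwise

$$V(n)\sim\frac{\pi^2}2\gamma^2\int_1^{\log n}r^{2-2/\gamma}\,dr .$$

**Corollary 3.** *For these laws,*

$$\frac{\mathbb E(L_n)}{n^{\theta_0}}=\begin{cases}e^{O(1)},&\gamma<2/3,\\[2pt] (\log n)^{-4\kappa/9+o(1)},&\gamma=2/3,\\[2pt] \exp\Big[-\Big(\dfrac{\kappa\gamma^3}{3\gamma-2}+o(1)\Big)(\log n)^{3-2/\gamma}\Big],&2/3<\gamma<1.\end{cases}$$

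### 3.3. The distribution is not universal

The strict inequality between the exponents is visible in the lower tail of the normalized length. The upper estimate below uses a block inequality noted in [3].

**Corollary 4.** *For all sufficiently small $\alpha>0$, the Lévy distance between the laws of $L_n/\mathbb E(L_n)$ for the symmetric $\alpha$-stable walk and for the ultra-fat tailed walk does not tend to zero. In particular, they have no common limit.*

*Proof.* For the ultra-fat walk, fix a large $k$ and let $F_n=\mathbb P(L_n^0\le k)$. By Markov's inequality, $F_n\ge1/2$ for $n\le3n_0$, for some integer $n_0\ge C^{-1}k^{1/\theta_0}$.

With probability at least $1/6$, the largest step is negative and leaves at least $n/3$ points on each side. Hence

$$F_n\ge\tfrac16\min_{n/3\le j\le2n/3}F_jF_{n-j}.$$

By induction, $F_n\ge6\cdot12^{-n/n_0}$ for $n\ge n_0$. Taking $k=u\,\mathbb E(L_n^0)$ with $0<u<1$ gives

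$$\liminf_{n\to\infty}\mathbb P\big(L_n^0\le u\,\mathbb E(L_n^0)\big)\ge\exp(-Cu^{-1/\theta_0}). \tag{24}$$

For the stable walk, choose $\theta'$ with $\theta^+<\theta'<\theta_0$. For each $j\ge2$ there are infinitely many $n$ with $\mathbb E(L_{jn})\le j^{\theta'}\mathbb E(L_n)$. Otherwise iteration would give $\theta^+\ge\theta'$.

Lemma 1, (4) and the Paley–Zygmund inequality give $\mathbb P(L_n\le\frac12\mathbb E(L_n))\le7/8$. Also, $L_{jn}$ is at least the maximum of $j$ independent copies of $L_n$. So, with $u=j^{-\theta'}/2$ and for infinitely many $n$,

$$\mathbb P\big(L_{jn}\le u\,\mathbb E(L_{jn})\big)\le(7/8)^j. \tag{25}$$

At $u/2$, the right side of (24) is at least $\exp(-Cj^{\theta'/\theta_0})$. For a large fixed $j$ this exceeds $2(7/8)^j$. Comparison with (25) proves the claim. ∎

## 4. Summary and conclusions

We have made the proposed equivalence between ultra-fat tailed and very heavy tailed random walks quantitative. To leading order, $\log\mathbb E(L_n)$ falls below $\theta_0\log n$ by a universal multiple of the number of triangles (12).

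For tail index $\alpha$, this gives the exponent $\theta_0-\kappa\alpha^2+o(\alpha^2)$. The ultra-fat point therefore belongs at $\alpha=0$, where it is a strict local maximum with a horizontal tangent. For slowly varying tails, the same formula places the boundary of the ultra-fat order of growth at $\exp[-(\log x)^{2/3}]$. The law of the normalized length is close to the ultra-fat one for small $\alpha$, in the sense of (18). By Corollary 4, however, the data collapse reported in [4–7] cannot be exact.

Three matters remain open. The constant $K$ is specified by (9) and (13), but we have not evaluated it numerically. The proof gives no explicit value of $\alpha_1$, so it does not cover the index $\alpha=1/2$ simulated in [4,6,8]. Finally, we do not know whether $\mathbb E(L_n)=O(n^{\theta_0})$ holds for every symmetric random walk.
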